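# Tight Ergodic Capacity Bounds for Jointly-Correlated Rayleigh MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic capacity of jointly-correlated Rayleigh MIMO channels with statistical channel knowledge at the transmitter. Gao, Jiang, Li, Gershman and McKay bounded this capacity by the logarithm of a permanent of the eigenmode coupling matrix. We prove that the permanent can be replaced by the smaller Bethe permanent, and then by a still smaller quantity defined by a convex program. The new bound is strictly tighter for every coupling matrix and SNR. It is exact at high SNR for square Kronecker channels, where the error of the permanent bound grows with the array size. We also prove a matching lower bound: the error is at most a universal constant times the sum of squares of a scaled coupling matrix, uniformly in the SNR, the dimensions and the power allocation. This order is optimal, and it yields a guarantee for the power allocation that maximizes the bound.

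## I. Introduction

The capacity of a multiple-input multiple-output (MIMO) link depends on the spatial statistics of the fading [1]. When the transmitter knows only these statistics, it must allocate power using an expected log-determinant that is hard to evaluate. This is particularly so for jointly-correlated models [2]–[4], in which a general coupling matrix replaces the separable correlations of the Kronecker model.

Gao *et al.* [5] used Jensen's inequality to bound the capacity of these channels by the logarithm of a matrix permanent, and allocated power by maximizing this bound. Their evidence for its accuracy was numerical. Gurvits [6] proved the concavity that they had conjectured, and noted that their identity is the Godsil–Gutman formula. The bound remains in use [7].

Its error has been studied mainly in work on estimating permanents. Barvinok's argument [8] limits it to $0.578$ nats per spatial degree of freedom. Errors sublinear in the dimension are known for square determinants with dense or well-connected variance profiles [9], [10], and were recently obtained by Han and Song [11] for doubly stochastic profiles with vanishing entries. Other approaches use the large-system deterministic equivalent [12], [13], established at fixed signal-to-noise ratio (SNR) for bounded profiles, or approximation by separable channels [14].

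In this paper we derive an upper bound that lies strictly below the permanent bound and below its Bethe approximation (Theorem 1). We then bound its error, and that of the deterministic equivalent, for every coupling matrix and SNR (Theorem 2). The error estimate has optimal order and no logarithmic factor. Both proofs remove one column of the channel at a time and rescale the others. This scheme is modelled on Gurvits's proof of the van der Waerden inequality [15] and Schrijver's proof of Brégman's inequality [16].

The results are for Rayleigh fading, whereas [5] also allows line-of-sight (LOS) components and other fading laws. We show that a strict improvement is impossible in that generality, and give a weaker extension to LOS channels. The constant in Theorem 2 is large, and we have not optimized it.

### A. Notation

Logarithms are natural. We write $\gamma_E$ for Euler's constant, $\psi$ for the digamma function, $E_1$ for the exponential integral, $x_+=\max(x,0)$, $\odot$ for the entrywise product and $\operatorname{adj}$ for the adjugate. The norm of a matrix is its spectral norm unless marked otherwise. The *compression* of $R$ to $v^\perp$ is $E^HRE$, where the columns of $E$ are an orthonormal basis of $v^\perp$. For a unit vector $v$ its determinant is $v^H\operatorname{adj}(R)v$. The constants $K,K_1,K_2,\dots$ are positive and universal.

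## II. Channel Model and Existing Capacity Expressions

### A. Channel Model

The $N_r\times N_t$ channel matrix is $U_r\tilde HU_t^H$. Here $U_r,U_t$ are deterministic and unitary, and $\tilde H$ has independent $\mathcal{CN}(0,\omega_{ij})$ entries. The coupling matrix $\Omega=(\omega_{ij})$ is nonnegative and nonzero, and the receiver knows the channel. Let $\gamma$ be the SNR divided by $N_t$. Transmission along the columns of $U_t$ is optimal [4], so the ergodic capacity is

$$C=\max_{\lambda\ge0,\ \sum_j\lambda_j=N_t}\tilde C(\lambda),\qquad \tilde C(\lambda)=\mathbb E\log\det\big(I+\gamma\tilde H\operatorname{diag}(\lambda)\tilde H^H\big).\tag{1}$$

Put $A=\gamma\Omega\operatorname{diag}(\lambda)$, with entries $a_{ij}$ and columns $a_j$. We often omit the argument $\lambda$.

### B. Permanent, Bethe and Large-System Expressions

The bound of [5, Theorem 2] is

$$\tilde C\le\tilde C_u=\log\operatorname{Per}\,[\,I\ \ A\,].\tag{2}$$

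Its Bethe approximation is

$$\tilde C_B=\max_{q}\Big\{\sum_{i,j}\Big[q_{ij}\log\frac{a_{ij}}{q_{ij}}+(1-q_{ij})\log(1-q_{ij})\Big]-\sum_iq_{i0}\log q_{i0}-\sum_jq_{0j}\log q_{0j}\Big\}.\tag{3}$$

The maximum is over $q_{ij}\ge0$ such that $q_{i0}=1-\sum_jq_{ij}\ge0$ and $q_{0j}=1-\sum_iq_{ij}\ge0$. For every nonnegative $A$ one has $\tilde C_B\le\tilde C_u$. This is Lelarge's extension [17] of the Schrijver–Gurvits inequality [18].

The deterministic equivalent [12], [13] can be written as

$$\tilde C_D=\min_{t>0}\Big\{\sum_i\log\Big(1+\sum_ja_{ij}t_j\Big)+\sum_j(t_j-1-\log t_j)\Big\}.\tag{4}$$

The objective is strictly convex and coercive in $\log t$. At its minimizer define

$$p_{ij}=\frac{a_{ij}t_j}{1+\sum_la_{il}t_l},\qquad \chi(\lambda)=\sum_{i,j}p_{ij}^2.\tag{5}$$

The row sums of $p$ are below one and its column sums are $1-t_j$, so $\chi\le\min(N_r,N_t)$. Usually $\chi$ is much smaller. If $\Omega$ has positive entries, then

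$$\chi(\lambda)\le\kappa:=\max_{i,j,k,l}\frac{\omega_{ij}\omega_{kl}}{\omega_{il}\omega_{kj}}\quad\text{for all }\gamma,\lambda.\tag{6}$$

Indeed, summing $p_{ij}p_{kl}\le\kappa p_{il}p_{kj}$ over $k,l$ gives $p_{ij}\sum_{k,l}p_{kl}\le\kappa$. Kronecker channels have $\kappa=1$. If $A$ is $N\times N$ with $d$ equal nonzero entries in each row and column, then $\chi\le N/d$.

## III. Improved Capacity Upper Bound

We first treat Gram determinants of independent Gaussian vectors with arbitrary covariances, because this class is closed under projection. The channel (1) is a limiting case.

### A. Gaussian Gram Determinants: Definitions and Properties

**Definition 1.** For $R\succ0$ with eigenvalues $\mu_i$, let $S_R(t)=\prod_i(1-t\mu_i)_+$ and

$$F(R)=\int_0^\infty\frac{e^{-t}-S_R(t)}{t}\,dt,\qquad \Pi(R)=\int_0^{1/\|R\|}R\operatorname{adj}(I-tR)\,dt.$$

**Lemma 1.** *Let $R\succ0$ have size at least two, and let $s=\operatorname{tr}R^2/(\operatorname{tr}R)^2$.*

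*(a) $F(yR)=F(R)+\log y$ for $y>0$, and $K_1s\le F(R)-\log\operatorname{tr}R\le s$.*

*(b) The gradient of $W\mapsto F(W^{1/2}RW^{1/2})$ at $W=I$ is $\Pi(R)$.*

*(c) If $\|v\|=1$ and $R'$ is the compression of $R$ to $v^\perp$, then $F(R')\le F(R)-v^H\Pi(R)v$.*

*(d) If $h\sim\mathcal{CN}(0,R)$, then $\mathbb E\big[\log\|h\|^2+h^H\Pi(R)h/\|h\|^2\big]=F(R)$.*

The proof is in Appendix A.

**Definition 2.** Let $\mathcal R=(R_0;R_1,\dots,R_m)$ be a tuple of positive definite $N\times N$ matrices, with $N>m$. Let $H$ have independent columns $h_l\sim\mathcal{CN}(0,R_l)$, $1\le l\le m$. Define

$$J(\mathcal R)=\log\det R_0+\mathbb E\log\det(H^HR_0^{-1}H),$$

$$U(\mathcal R)=\min_{W\succ0}\Big\{\operatorname{tr}R_0W-\log\det W-N+\sum_{l=1}^mF(W^{1/2}R_lW^{1/2})\Big\}.\tag{7}$$

Define $V(\mathcal R)$ by (7) with $\log\operatorname{tr}$ in place of $F$.

Since $F\ge\log\operatorname{tr}$ and $N>m$, both objectives diverge at the boundary of the cone and at infinity. Both minima are therefore attained. Writing $\log x=\min_t(tx-1-\log t)$ and minimizing over $W$ first gives

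$$V(\mathcal R)=\min_{t>0}\Big\{\log\det\Big(R_0+\sum_lt_lR_l\Big)-\sum_l\log t_l\Big\}-m.\tag{8}$$

For $m=0$ we have $J=U=V=\log\det R_0$. We use two operations on tuples.

*Scaling* replaces $R_l$ by $t_lQR_lQ^H$, where $Q$ is invertible, $t_l>0$ and $t_0=1$. It adds $\log|\det Q|^2+\sum_l\log t_l$ to each of $J,U,V$. Taking the minimizer $t$ of (8) and $Q=(R_0+\sum_lt_lR_l)^{-1/2}$ makes the tuple *balanced*:

$$\sum_{l=0}^mR_l=I,\qquad\operatorname{tr}R_l=1\quad(l\ge1),\qquad V=-m.\tag{9}$$

We define $\chi(\mathcal R)=\sum_{l\ge1}\operatorname{tr}R_l^2$, computed after balancing.

*Reduction* at an index $k\ge1$ draws $h_k$, deletes $R_k$, and compresses the other matrices to $h_k^\perp$. Call the result $\mathcal R'$. For $\Phi\in\{J,U,V\}$ put

$$\Delta_k\Phi=\mathbb E\big[\log\|h_k\|^2+\Phi(\mathcal R')\big]-\Phi(\mathcal R).$$

The product $\det R_0\det(H^HR_0^{-1}H)$ is the coefficient of $t_1\cdots t_m$ in $\det(R_0+\sum_lt_lh_lh_l^H)$. Extracting the coefficient of $t_k$ first shows that $\Delta_kJ=0$.

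Each $\Delta_k\Phi$ is invariant under scaling. Indeed, $h_k$ becomes $\sqrt{t_k}Qh_k$, and $\mathcal R'$ is scaled by a matrix whose determinant has modulus $|\det Q|\,\|h_k\|/\|Qh_k\|$.

**Lemma 2.** *For every $k$, $\Delta_kU\le0$. Consequently $J\le U$.*

*Proof.* Scale so that $W=I$ minimizes (7). By Lemma 1(b),
$$R_0+\sum_{l\ge1}\Pi(R_l)=I.$$
Let $v=h_k/\|h_k\|$. Taking $W=I$ in the definition of $U(\mathcal R')$ and using Lemma 1(c),

$$\begin{aligned}U(\mathcal R')&\le U(\mathcal R)-F(R_k)+1-v^H\Big(R_0+\sum_{l\ne0,k}\Pi(R_l)\Big)v\\&=U(\mathcal R)-F(R_k)+v^H\Pi(R_k)v.\end{aligned}$$

Lemma 1(d) gives $\Delta_kU\le0$. Since $\Delta_kJ=0$, induction on $m$ gives $J\le U$. ∎

### B. Capacity Upper Bound

For a vector $x\ge0$ define

$$f(x)=\int_0^\infty\frac{e^{-t}}{t}\Big[1-\prod_i(1-tx_i)_+\Big]dt.$$

The new bound is

$$\tilde C_*(\lambda)=\min_{w>0}\Big\{\sum_{i=1}^{N_r}(w_i-1-\log w_i)+\sum_{j=1}^{N_t}f(w\odot a_j)\Big\}.\tag{10}$$

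The next two lemmas are proved in Appendix B.

**Lemma 3.** *Suppose all $a_{ij}>0$. Let $R_0=I_{N_r+n}$ and $R_j=\operatorname{diag}(a_j)\oplus n^{-1}I_n$ for $1\le j\le N_t$. As $n\to\infty$,*
$$J\to\tilde C,\qquad V\to\tilde C_D,\qquad\chi(\mathcal R)\to\chi(\lambda),\qquad\limsup U\le\tilde C_*.$$
*Moreover, $\tilde C_*\le\tilde C_D+\chi(\lambda)$.*

**Lemma 4.** *The function $f$ is convex in $\log x$, and $y\mapsto f(yx)$ is concave on $[0,\infty)$. With $\pi_i=x_i\,\partial f/\partial x_i$ and $\pi_0=1-\sum_{i\ge1}\pi_i$, we have $\pi_0>0$ and*

$$f(x)\le\sum_{i\ge1}\Big[\pi_i\log\frac{x_i}{\pi_i}+(1-\pi_i)\log(1-\pi_i)+\pi_i\Big]-\pi_0\log\pi_0.\tag{11}$$

*The inequality is strict if $x\ne0$.*

**Theorem 1.** *For all $N_r,N_t,\Omega,\gamma$ and $\lambda$,*

$$\tilde C(\lambda)\le\tilde C_*(\lambda)\le\tilde C_B(\lambda)\le\tilde C_u(\lambda).\tag{12}$$

*The middle inequality is strict when $A\neq0$. In particular, for $\gamma>0$,*
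$$C\le\max_\lambda\tilde C_*(\lambda)<\max_\lambda\tilde C_u(\lambda).$$

*Proof.* Lemmas 2 and 3 give the first inequality for positive $A$, and continuity extends it to $A\ge0$. The last inequality was quoted in Section II.

For the middle one, let $w$ minimize (10). Let $\pi_{ij}$ and $\pi_{0j}$ be the numbers of Lemma 4 for $x=w\odot a_j$. Stationarity gives $w_i=1-\sum_j\pi_{ij}$, so $q=\pi$ is feasible in (3). Insert (11) in (10). For each $i$, the terms involving $w_i$ and the linear terms $\pi_{ij}$ combine to

$$(w_i-1-\log w_i)+(1-w_i)\log w_i+(1-w_i)=-w_i\log w_i.$$

The result is exactly the objective of (3) at $q=\pi$. Strictness follows from Lemma 4. ∎

The bound requires neither permanents nor channel samples. Problem (10) is strictly convex in $\log w$. With $b=1/\max_ix_i$ and $e_r$ the elementary symmetric polynomials,

$$f(x)=E_1(b)+\sum_{r\ge1}(-1)^{r-1}e_r(x)\int_0^bt^{r-1}e^{-t}dt.$$

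One evaluation of the objective therefore takes $O(N_tN_r^2)$ arithmetic operations and standard function evaluations.

### C. Special Cases

As $y\to\infty$,
$$f(y\mathbf 1_d)-\log y\to F(I_d)=\psi(d+1).$$
Consider an $N\times N$ Kronecker channel, $a_{ij}=\gamma r_is_j$ with all $r_i,s_j>0$. Taking $w_i=\gamma^{-1/2}/r_i$ in (10) gives

$$\tilde C_*\le\sum_i\log(\gamma r_is_i)+N\psi(N+1)-N+o(1)\qquad(\gamma\to\infty).$$

Dropping the identity matrix in (1) gives $\tilde C\ge\sum_i\log(\gamma r_is_i)+\sum_{k=1}^N\psi(k)$. Since $\sum_{k=1}^N\psi(k)=N\psi(N+1)-N$, it follows that

$$\tilde C_*-\tilde C\to0,\qquad\tilde C_u-\tilde C\to\log N!-\sum_{k=1}^N\psi(k)=\tfrac12\log\frac{2\pi N}{e}+O(1/N).$$

For $N=5$ the second limit is $1.26$ nats.

The same computation applies to a square matrix $H$ whose $j$th column has $d_j\ge1$ independent $\mathcal{CN}(0,1)$ entries and zeros elsewhere. It gives

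$$\mathbb E\log|\det H|^2\le\sum_j\big(\psi(d_j+1)-1\big),$$

with equality for block-diagonal patterns with full square blocks. This is a counterpart of Brégman's inequality for Gaussian determinants.

## IV. Tightness and Power Allocation

### A. Tightness for Arbitrary SNRs

We need two further lemmas, proved in Appendices C and D.

**Lemma 5.** *For every tuple, $K_1\chi(\mathcal R)/8\le U-V\le\chi(\mathcal R)$.*

**Lemma 6.** *Let $m\ge1$. Every $k$ satisfies $\Delta_kV\ge-\gamma_E$, and some $k$ satisfies*
$$\Delta_kV\ge-K_2\big(\chi(\mathcal R)/m\big)^{3/2}.$$

The exponent $3/2$ makes the losses summable over $m$, provided $\chi$ does not grow much during the reductions. Lemmas 2 and 5 supply this control.

**Theorem 2.** *There is a universal constant $K$ such that, for all $N_r,N_t,\Omega,\gamma$ and $\lambda$,*

$$\tilde C_D-K\chi\le\tilde C\le\tilde C_*\le\tilde C_D+\chi.\tag{13}$$

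*In particular, $0\le\tilde C_*-\tilde C\le(K+1)\chi$.*

*Proof.* By Theorem 1, Lemma 3 and continuity in $A$, it suffices to prove $V-J\le K\chi(\mathcal R)$ for every tuple.

Put $\Gamma=U-V$. By Lemmas 5 and 6, there is $K_3\ge1$ such that some $k$ has $\Delta_kV\ge-\varepsilon$, where $\varepsilon=K_3(\Gamma/m)^{3/2}$. For this $k$, Lemma 2 and $\Delta_kJ=0$ give

$$\mathbb E\,\Gamma(\mathcal R')\le\Gamma+\varepsilon,\qquad V-J\le\varepsilon+\mathbb E\big[V(\mathcal R')-J(\mathcal R')\big].\tag{14}$$

Let $x_0=(6K_3)^{-2}$ and $K=3/x_0$. Define $g(x)=x-4K_3x^{3/2}$ on $[0,x_0]$ and $g(x)=x_0/3$ for $x\ge x_0$. This function is concave, nondecreasing and 1-Lipschitz. Put $\Psi_m(\Gamma)=Km\,g(\Gamma/m)$ and $\Psi_0=0$.

We prove $V-J\le\Psi_m(\Gamma)$ by induction on $m$, the case $m=0$ being trivial. If $\Gamma/m\ge x_0$, then $\Psi_m(\Gamma)=m$, while the first part of Lemma 6 gives $V-J\le\gamma_Em$. Otherwise, concavity of $\Psi_m$ in $m$ gives

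$$\Psi_m(\Gamma)-\Psi_{m-1}(\Gamma)\ge\partial_m\Psi_m(\Gamma)=2K\varepsilon.$$

By (14), the induction hypothesis and Jensen's inequality,

$$V-J\le\varepsilon+\Psi_{m-1}(\Gamma+\varepsilon)\le(K+1)\varepsilon+\Psi_{m-1}(\Gamma)\le\Psi_m(\Gamma).$$

Finally, $\Psi_m(\Gamma)\le K\Gamma\le K\chi(\mathcal R)$. ∎

By (6), the error is bounded independently of the array sizes and the SNR whenever $\kappa$ is bounded. Section III-C shows that the permanent bound lacks this property even for $\kappa=1$.

The linear dependence on $\chi$ cannot be improved. For a scalar channel with small gain $a$,
$$\tilde C=a-a^2+O(a^3),\qquad\tilde C_*=\log(1+a)+O(a^3),\qquad\chi=a^2+O(a^3).$$
Thus $\tilde C_*-\tilde C\sim\chi/2$. All three quantities add over parallel channels, so the order $\chi$ is also attained when $\chi$ is arbitrarily large.

### B. Power Allocation with the Capacity Bound

**Theorem 3.** *The function $\tilde C_*(\lambda)$ is concave. If $\lambda_*$ maximizes it under the power constraint in (1), then*
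$$C-\tilde C(\lambda_*)\le(K+1)\chi(\lambda_*).$$

*Proof.* By Lemma 4, (10) is a minimum of concave functions of $\lambda$. Theorem 1 gives $C\le\tilde C_*(\lambda_*)$, and Theorem 2 completes the proof. ∎

### C. LOS Components and Other Fading Laws

The model of [5] includes
$$\tilde H=\begin{pmatrix}1&\xi\\ \xi'&1\end{pmatrix},$$
with $\xi,\xi'$ i.i.d. of zero mean and unit variance. If they are uniform on $\{\pm e^{i\pi/4}\}$, then $|\det\tilde H|^2=2$. The determinant in (1) is then deterministic, and (2) is an equality. Hence no bound is strictly smaller than (2) throughout that model.

Even the Gaussian case of this example violates the Bethe bound. For $\lambda=\mathbf 1$, as $\gamma\to\infty$,
$$\tilde C-2\log\gamma\to\mathbb E(\log|\xi\xi'|^2)_+>0.$$
On the other hand $\tilde C_B-2\log\gamma\to0$, because the entropy terms in (3) cancel on $2\times2$ doubly stochastic matrices.

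A weaker extension does hold. Suppose $\tilde H$ has independent proper Gaussian entries with $r$ nonzero means, at most one per column, and let $\omega_{ij}=\mathbb E|\tilde h_{ij}|^2$. Then its mutual information is within $\gamma_Er$ of that of the Rayleigh channel with the same $\Omega$. The bounds on $\tilde C$ in (12) and (13) therefore hold with this additional error.

To prove this, let $z\sim\mathcal{CN}(0,1)$ and $a>0$. Then
$$\mathbb E\log|\sqrt a+z|^2=\log a+E_1(a)\ge\log(1+a)-\gamma_E,$$
because $\log(1+1/a)-E_1(a)$ decreases from $\gamma_E$. As a function of one column, the determinant $D$ in (1) is a constant plus a sum of squared moduli of linear forms. Concavity of the logarithm then gives
$$\log\mathbb ED-\gamma_E\le\mathbb E\log D\le\log\mathbb ED,$$
with expectations over that column. Replacing a LOS column by its Rayleigh counterpart preserves its second-moment matrix, and hence $\mathbb ED$. Each of the $r$ replacements thus changes (1) by at most $\gamma_E$.

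## V. Conclusions

For jointly-correlated Rayleigh channels, we have replaced the permanent bound by a strictly smaller bound given by a convex program. It lies below the Bethe approximation, is exact at high SNR for square Kronecker channels, and has error $O(\chi)$ for every channel and SNR. The same estimate controls the deterministic equivalent and the loss of the resulting power allocation. The best constant in Theorem 2, and an equally sharp treatment of many LOS components, remain open.

## Appendix A: Proof of Lemma 1

(a) The scaling rule is Frullani's formula, so assume $\operatorname{tr}R=1$. For $y\ge0$,
$$e^{-y}(1-y^2)_+\le(1-y)_+\le e^{-y-y^2/2}.$$
Hence $e^{-t}(1-st^2)\le S_R(t)\le e^{-t-st^2/2}$. The left inequality gives $F\le s$. Since $s\le1$, the right one gives $F\ge K_1s$ with $K_1=\int_0^\infty e^{-t}(1-e^{-t^2/2})\,dt/t<1$.

(b) Take $W=I+\epsilon Z$. The function $S_{W^{1/2}RW^{1/2}}(t)/t$ is Lipschitz in small $\epsilon$, uniformly in $t$, and has bounded support in $t$. For fixed $t<1/\|R\|$ it equals $\det(I-tRW)/t$ near $\epsilon=0$. For fixed $t>1/\|R\|$ it vanishes there. Differentiating under the integral gives $\operatorname{tr}\Pi(R)Z$.

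(c) For $t<1/\|R\|\le1/\|R'\|$,
$$S_{R'}(t)=v^H\operatorname{adj}(I-tR)v=S_R(t)+t\,v^HR\operatorname{adj}(I-tR)v.$$
For larger $t$, $S_{R'}(t)\ge0=S_R(t)$. Divide by $t$ and integrate.

(d) Let $M(y)=\mathbb Ee^{-y\|h\|^2}=\prod_i(1+y\mu_i)^{-1}$ and $S=S_R$. In an eigenbasis of $R$,

$$\mathbb E\log\|h\|^2=\int_0^\infty\frac{e^{-y}-M(y)}y\,dy,\qquad\mathbb E\frac{|h_i|^2}{\|h\|^2}=\int_0^\infty\frac{\mu_iM(y)}{1+y\mu_i}\,dy.$$

For $t<1/\|R\|$, partial fractions give

$$\sum_i\frac{\mu_i^2M(y)S(t)}{(1+y\mu_i)(1-t\mu_i)}=\frac{M'(y)S(t)-M(y)S'(t)}{y+t}.$$

The right side is nonnegative and vanishes for $t>1/\|R\|$. On a segment $y+t=b$, its numerator is the derivative of $M(y)S(b-y)$. Integrating first along these segments,

$$\mathbb E\frac{h^H\Pi(R)h}{\|h\|^2}=\int_0^\infty\frac{M(b)-S(b)}b\,db=F(R)-\mathbb E\log\|h\|^2.\qquad∎$$

## Appendix B: Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* The Gram matrix is $G+Z$, where $\mathbb E\log\det(I+G)=\tilde C$ and $Z$ is a Wishart matrix with mean $I$. Replacing $Z$ by $I$ changes the log-determinant by at most $N_t\|\log Z\|$. This tends to zero in mean, because
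$$\mathbb E\operatorname{tr}(Z-I-\log Z)=\sum_{i=0}^{N_t-1}\big(\log n-\psi(n-i)\big)\to0.$$

The objective in (8), including the constant $-m$, is that of (4) with $\sum_jt_j$ replaced by $n\log(1+\sum_jt_j/n)$. These functions are convex in $\log t$ and converge to a strictly convex coercive function. Their minima and minimizers therefore converge. The last $n$ coordinates contribute $O(1/n)$ to $\chi(\mathcal R)$ for fixed $A$. This proves the limits of $V$ and $\chi(\mathcal R)$.

Since $(1-t/n)_+^n\uparrow e^{-t}$, we have $F(\operatorname{diag}(x)\oplus n^{-1}I_n)\to f(x)$. Taking $W=\operatorname{diag}(w)\oplus I_n$ gives $\limsup U\le\tilde C_*$. The same limit in Lemma 1(a) gives

$$f(x)\le\log\Big(1+\sum_ix_i\Big)+\frac{\sum_ix_i^2}{(1+\sum_ix_i)^2}.$$

Let $t$ minimize (4) and take $w_i=(1+\sum_ja_{ij}t_j)^{-1}$ in (10). Then $1+\sum_iw_ia_{ij}=1/t_j$ and $\sum_i(1-w_i)=\sum_j(1-t_j)$. Hence $\tilde C_*\le\tilde C_D+\chi$. ∎

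*Proof of Lemma 4.* Discard the zero coordinates of $x$, and put $S(t)=\prod_i(1-tx_i)_+$. Let $T$ be standard exponential and $U_i$ uniform on $[0,1]$, all independent. The minimum of $T$ and the $U_i/x_i$ has survival function $e^{-t}S(t)$. Therefore
$$f(x)=\mathbb E\log\max\{1,\ x_1T/U_1,\ x_2T/U_2,\dots\},$$
which is convex in $\log x$. Also,
$$\frac d{dy}f(yx)=-\int_0^\infty e^{-t}S'(yt)\,dt.$$
This is nonincreasing in $y$, since $S$ is convex as a product of nonnegative, nonincreasing convex functions. At $y=1$, integration by parts gives $\pi_0=\int_0^\infty e^{-t}S(t)\,dt>0$.

Fix $i$. Let $G(u)=e^{-u/x_i}\prod_{l\ne i}(1-ux_l/x_i)_+$ on $[0,1]$, and $G(u)=0$ for $u>1$. Then $\pi_i=\int G$ and $x_i\pi_0=\int(1-u)G(u)\,du$. We have $G(u+v)\le G(u)G(v)$, strictly on a set of positive measure. Thus $\int uG(u)\,du=\iint G(u+v)\,du\,dv<\pi_i^2$, that is,

$$x_i\pi_0>\pi_i(1-\pi_i).\tag{15}$$

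Now replace $x$ by $yx$. Then
$$\pi_i(y)=\int_0^{1/x_i}x_ie^{-t/y}\prod_{l\ne i}(1-tx_l)_+\,dt$$
has positive derivative and tends to zero with $y$. Let $D(y)$ be the right side of (11) minus the left side. Then $D(0+)=0$, and (15) gives

$$D'(y)=\sum_{i\ge1}\pi_i'(y)\log\frac{yx_i\pi_0}{\pi_i(1-\pi_i)}>0.\qquad∎$$

## Appendix C: Proof of Lemma 5

Assume (9). Taking $W=I$ and using Lemma 1(a) gives $U\le V+\chi(\mathcal R)$.

For the converse let $W=e^Z$, and put $Z_l=Z-(\log\operatorname{tr}R_lW)I$. Define
$$D_l=\operatorname{tr}R_l(e^{Z_l}-I-Z_l),\qquad s_l=\operatorname{tr}\big[(R_le^{Z_l})^2\big].$$
By Lemma 1(a), the objective in (7) minus $V$ is at least
$$\operatorname{tr}R_0(e^Z-I-Z)+\sum_{l\ge1}(D_l+K_1s_l),$$
and the first term is nonnegative. Since $e^z-1-z\ge(e^{z/2}-1)^2$, we have $\|(e^{Z_l/2}-I)R_l^{1/2}\|_F^2\le D_l$. The triangle inequality in the Schatten 4-norm then gives
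$$(\operatorname{tr}R_l^2)^{1/4}\le s_l^{1/4}+D_l^{1/2}.$$
As $\operatorname{tr}R_l^2\le1$, this implies $\operatorname{tr}R_l^2\le8(s_l+D_l)$. Summing over $l$ completes the proof. ∎

## Appendix D: Proof of Lemma 6

Assume (9). Put $n_l=\operatorname{tr}R_l$ for $0\le l\le m$, and $\delta=\chi(\mathcal R)/m$. All implied constants in this appendix are universal.

*Step 1: A variational formula and the first assertion.* For $X\succeq0$, $X\ne0$, define

$$\phi_X(\theta)=\log\operatorname{tr}\Big[X\operatorname{adj}\sum_{l\ne k}e^{\theta_l}R_l\Big]-\sum_{l\ne k}n_l\theta_l,\qquad v(X)=\inf_\theta\phi_X(\theta).$$

The sums include $l=0$. Since $\sum_{l\ne k}n_l=N-1$, adding a constant to $\theta$ does not change $\phi_X$. Writing $h=h_k$, (8) gives

$$\Delta_kV=1+\mathbb E\,v(hh^H).\tag{16}$$

Split each $R_l$ into rank-one terms. By the Cauchy–Binet formula, the adjugate is a finite sum $\sum_je^{\alpha_j\cdot\theta}z_jz_j^H$ with integer vectors $\alpha_j$ and nonzero vectors $z_j$. The Gibbs variational formula and the minimax theorem give

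$$v(X)=\max_\nu\sum_j\nu_j\log\frac{z_j^HXz_j}{\nu_j},\tag{17}$$

where $\nu$ ranges over probability vectors with $\sum_j\nu_j\alpha_j=(n_l)_{l\ne k}$. Using the maximizer for $R_k$ shows that $\mathbb Ev(hh^H)\ge v(R_k)-\gamma_E$, as in [8].

The polynomial $P(t)=\det(tR_k+\sum_{l\ne k}e^{\theta_l}R_l)$ has negative real roots, so $P(t)\le P(0)e^{tP'(0)/P(0)}$. As in [15], take $t=P(0)/P'(0)$ to get $P(t)/t\le eP'(0)$. By (8), (9) and homogeneity, $\log(P(t)/t)\ge\sum_{l\ne k}n_l\theta_l$. Hence

$$v(R_k)\ge-1.\tag{18}$$

This proves $\Delta_kV\ge-\gamma_E$. For the second assertion we may therefore assume that $\delta$ is below a small universal constant.

*Step 2: Choice of $k$.* We use a trace argument of the kind used for effective resistances. For $\theta\in\mathbb R^{m+1}$ put $\Theta=\sum_l\theta_lR_l$ and

$$L(\theta)=\sum_ln_l\theta_l^2-\operatorname{tr}\Theta^2,\qquad L_k(\theta)=\operatorname{tr}R_k\Theta^2-(\operatorname{tr}R_k\Theta)^2\quad(k\ge1).$$

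These forms are nonnegative and vanish on constants. Moreover,
$$L(\theta)=\tfrac12\sum_{l,l'}\operatorname{tr}(R_lR_{l'})(\theta_l-\theta_{l'})^2$$
is positive definite modulo constants. Let $\ell_k$ be the sum of $L_k$ over an $L$-orthonormal basis modulo constants. Then $L_k\le\ell_kL$.

Let $M$ have entries $\operatorname{tr}(R_lR_{l'})/\sqrt{n_ln_{l'}}$. In the coordinates $\sqrt{n_l}\,\theta_l$, the form $L$ has matrix $I-M$. Also,
$$\sum_{k\ge1}L_k\le\operatorname{tr}\Theta^2-\sum_{l\ge0}(\operatorname{tr}R_l\Theta)^2/n_l,$$
and the right side has matrix $M-M^2$. Therefore $\sum_k\ell_k\le\operatorname{tr}M-1\le\chi(\mathcal R)$.

Fix $k$ with $s+\ell_k\le2\delta$, where $s=\operatorname{tr}R_k^2$. Put $u=\|R_k\|\le\sqrt s$ and $\sigma=2\sqrt\delta$, so that $u+\ell_k\le\sigma$. The numbers $c_l=\operatorname{tr}R_kR_l$ form a probability vector $c$. Write $\|\theta\|_c^2=\sum_lc_l\theta_l^2$. The matrix
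$$\sum_l\theta_l^2R_l-\Theta^2=\sum_l(\theta_lI-\Theta)R_l(\theta_lI-\Theta)$$
is positive semidefinite with trace $L(\theta)$. Hence

$$\operatorname{tr}R_k\Theta^2\le\|\theta\|_c^2,\qquad\|\theta\|_c^2-(c\cdot\theta)^2\le uL+L_k\le\sigma L.\tag{19}$$

Call $\theta$ *admissible* if $\theta_k=0$, its nonzero entries have one sign, and its support has $c$-mass at most $1/2$. For such $\theta$, the Cauchy–Schwarz inequality and (19) give

$$\|\theta\|_c^2\le2\sigma L(\theta).\tag{20}$$

A *layer* is an admissible vector with all $|\theta_l|\le1$.

*Step 3: A bound for layers.* Put $G=(I-R_k)^{-1}\preceq2I$ and $B_l=G^{1/2}R_lG^{1/2}$ for $l\ne k$. Then $\sum_{l\ne k}B_l=I$ and $\operatorname{tr}B_l=n_l+d_l$, where $0\le d_l=\operatorname{tr}R_lR_kG\le2c_l$. For a given $X$ define

$$\tau=\operatorname{tr}XG,\qquad\hat X=G^{1/2}XG^{1/2}/\tau,\qquad q_l=\operatorname{tr}\hat XB_l,\qquad\xi_l=d_l-q_l.$$

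With $\beta=1/(100\sigma)\ge4$, also define

$$r_X=\sum_{l\ne k}(q_l-\beta c_l)_+,\qquad\zeta_X=\sup_{\text{layers }\theta\ne0}\frac{|\xi\cdot\theta|}{\sqrt{L(\theta)}}.$$

Write $\bar\phi_X=\phi_X-\phi_X(0)$ and $B=\sum_{l\ne k}e^{\theta_l}B_l$. Then
$$\bar\phi_X(\theta)=\log\det B+\log\operatorname{tr}\hat XB^{-1}-\sum_{l\ne k}n_l\theta_l.$$

Let $\theta$ be a layer and $Z=\log B$, so that $\|Z\|\le1$. Since $e^z-1-z\ge z^2/4$ for $z\ge-2$,

$$\begin{aligned}\log\det B-\sum_l\theta_l\operatorname{tr}B_l&=\sum_l\operatorname{tr}B_l\big(e^{\theta_lI-Z}-I-(\theta_lI-Z)\big)\\&\ge\tfrac14\sum_l\operatorname{tr}B_l(\theta_lI-Z)^2\\&\ge\tfrac14\Big(\sum_ln_l\theta_l^2-\operatorname{tr}\big[(\Theta G)^2\big]\Big)\\&\ge\tfrac14L(\theta)-\tfrac32\|\theta\|_c^2.\end{aligned}$$

The third line follows by minimizing over $Z$. The last uses $\operatorname{tr}[(\Theta G)^2]\le\operatorname{tr}\Theta^2G^2$, $G^2\preceq I+6R_k$ and (19). By Jensen's inequality,
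$$\log\operatorname{tr}\hat XB^{-1}\ge-\log\sum_lq_le^{\theta_l}\ge-\sum_lq_l(\theta_l+\theta_l^2).$$
By (20), $\frac32\|\theta\|_c^2+\sum_lq_l\theta_l^2\le2\beta\|\theta\|_c^2+r_X\le L(\theta)/25+r_X$. Thus every layer satisfies

$$\bar\phi_X(\theta)\ge\xi\cdot\theta+\tfrac15L(\theta)-r_X.\tag{21}$$

*Step 4: Summing the layers.* The polynomial $\operatorname{tr}[X\operatorname{adj}\sum_{l\ne k}t_lR_l]$ is the derivative at $t=0$ of $\det(tX+\sum_{l\ne k}t_lR_l)$. It is therefore real stable, and its coefficients are nonnegative. The logarithm of such a polynomial has nonpositive mixed second derivatives on the positive orthant [19, Lemma 5.7]. So $\bar\phi_X$ is submodular. Since it vanishes on constants, for each real $b$,

$$\bar\phi_X(\theta)\ge\bar\phi_X(\max(\theta,b))+\bar\phi_X(\min(\theta,b)).\tag{22}$$

This is the L-convexity of discrete convex analysis [20].

Let $\theta$ be admissible and $T\ge1$ an integer. Split $\theta$, keeping its sign, into layers and a remainder:
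$$\theta^{(i)}=\pm\min\{(|\theta|-i)_+,1\}\quad(0\le i<T),\qquad\theta'=\pm(|\theta|-T)_+.$$
Let $\mathcal T$ be the support of $\theta'$. By (22) and translation invariance, $\bar\phi_X(\theta)\ge\sum_i\bar\phi_X(\theta^{(i)})+\bar\phi_X(\theta')$.

For $i\ge1$, $|\theta^{(i-1)}|=1$ on the support of $\theta^{(i)}$. Also $|\xi_l|\le\beta c_l+(q_l-\beta c_l)_+$. By (20),
$$|\xi\cdot\theta^{(i)}|\le\beta\|\theta^{(i-1)}\|_c^2+r_X\le\tfrac1{50}L(\theta^{(i-1)})+r_X.$$
For $i=0$ we use $|\xi\cdot\theta^{(0)}|\le\frac2{25}L(\theta^{(0)})+4\zeta_X^2$. Finally, (20) gives $L(\theta^{(i)})\ge50\beta c(\mathcal T)$ for every $i<T$. Summing (21) yields

$$\bar\phi_X(\theta)\ge-4\zeta_X^2-2Tr_X+5T\beta\,c(\mathcal T)+\bar\phi_X(\theta').\tag{23}$$

For $X=R_k$ we have $q_l\le4c_l$, so $r_X=0$. Choosing $T$ so large that $\theta'=0$ gives

$$\bar\phi_{R_k}(\theta)\ge-4\zeta_{R_k}^2\quad\text{for every admissible }\theta.\tag{24}$$

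*Step 5: The remainder.* Let $\alpha$ be a random integer vector with generating function $\operatorname{tr}[\hat X\operatorname{adj}\sum_lt_lB_l]$. Let $P_X$ be the law of $(\alpha_l)_{l\in\mathcal T}$, and let $P_0$ be the corresponding law for the generating function $\det\sum_lt_lB_l$. We claim that

$$\|P_X-P_0\|_{TV}\le\sum_{l\in\mathcal T}q_l.\tag{25}$$

By linearity we may take $\hat X=ee^H$ with $\|e\|=1$. Write each $B_l$ as a sum of terms $b_ib_i^H$. The map $x\mapsto(b_i^Hx)_i$ is an isometry. The two generating functions count the points of each group $l$ under the determinantal measures of the images of $e^\perp$ and $\mathbb C^N$. Determinantal measures of nested subspaces can be coupled so that the samples are nested [21, Theorem 6.2]. Here the samples differ by one point, which is $i$ with probability $|b_i^He|^2$. This proves (25).

From now on let
$$\eta=\delta^2,\qquad X=(1-\eta)hh^H+\eta R_k,\qquad\mathcal G=\{1/2\le\tau\le4\}.$$
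On $\mathcal G$ we have $P_X\ge(\eta/4)P_{R_k}$. By (25), $\|P_X-P_{R_k}\|_{TV}\le2\beta c(\mathcal T)+r_X$. Therefore

$$\sum\frac{P_{R_k}^2}{P_X}=1+\sum(P_{R_k}-P_X)\frac{P_{R_k}}{P_X}\le1+\frac4\eta\big(2\beta c(\mathcal T)+r_X\big).$$

Since $\bar\phi_X(\theta')=\log\mathbb E_{P_X}e^{\theta'\cdot(\alpha-n)}$, the Cauchy–Schwarz inequality gives
$$\bar\phi_X(\theta')\ge2\bar\phi_{R_k}(\theta'/2)-\frac4\eta\big(2\beta c(\mathcal T)+r_X\big).$$
Insert this and (24) in (23), with $T=\lceil2/\eta\rceil$. The total coefficient of $c(\mathcal T)$ is nonnegative, so every admissible $\theta$ satisfies
$$\bar\phi_X(\theta)\ge-4\zeta_X^2-8\zeta_{R_k}^2-10r_X/\eta.$$

For an arbitrary $\theta$, subtract a $c$-median and set the unused coordinate $\theta_k$ to zero. The positive and negative parts are then admissible. By (22), on $\mathcal G$,

$$\phi_X(0)-v(X)\le8\zeta_X^2+16\zeta_{R_k}^2+20r_X/\eta.\tag{26}$$

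*Step 6: Averaging over $h$.* If $\mu_i$ are the eigenvalues of $R_k$, then $h^HGh$ is a sum of independent exponential variables with means $\mu_i/(1-\mu_i)$. Hence

$$\mathbb E\tau=1+s+O(\delta^{3/2}),\qquad\mathbb E(\tau-1)^2=s+O(\delta^{3/2}),\qquad\mathbb E(\tau-1)^4=O(\delta^2).$$

In particular $\Pr(\mathcal G^c)=O(\delta^2)$. Expand $\log\tau$ to second order for $\tau\ge1/2$, and use $\tau\ge\eta$ otherwise. This gives $\mathbb E\log\tau=s/2+O(\delta^{3/2})$. Since $\log\det(I-R_k)=-1-s/2+O(\delta^{3/2})$, the terms in $s$ cancel:

$$\mathbb E\phi_X(0)=\log\det(I-R_k)+\mathbb E\log\tau=-1+O(\delta^{3/2}).\tag{27}$$

The same estimate holds for $X+\eta R_k$, which changes $\tau$ by $O(\delta^2)$.

The variable $\tau q_l$ is a convex combination of a constant and exponential variables, all with a common mean of at most $4c_l$. Thus $\mathbb E(\tau q_l)^9=O(c_l^9)$. Using $(q_l-\beta c_l)_+\le q_l^9/(\beta c_l)^8$, we obtain
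$$\mathbb E[r_X;\mathcal G]=O(\beta^{-8})=O(\delta^4).$$

To estimate $\zeta_X$, put $Y=G(X-R_k)G$ and $\Theta^\circ=\Theta-(c\cdot\theta)I$. For a layer $\theta$,

$$\tau\,\xi\cdot\theta=\operatorname{tr}\Theta R_k(\tau G-G^2)-(c\cdot\theta)\operatorname{tr}Y-\operatorname{tr}Y\Theta^\circ.$$

The first two terms together have modulus at most $(2|\tau-1|+4u+|\operatorname{tr}Y|)\|\theta\|_c$. The factor in parentheses has mean square $O(s)$.

The third term is linear in $\theta$ and vanishes on constants. It has mean zero, and its variance is at most
$$\|R_k^{1/2}G\Theta^\circ GR_k^{1/2}\|_F^2\le16uL_k(\theta).$$
Summing over an $L$-orthonormal basis, its squared norm dual to $L$ has mean at most $16u\ell_k$. Together with (20),
$$\mathbb E[\zeta_X^2;\mathcal G]=O(\sigma s+u\ell_k)=O(\delta^{3/2}).$$
The same computation with $Y=0$ gives $\zeta_{R_k}^2=O(\delta^{3/2})$.

Off $\mathcal G$, (18) and $X\succeq\eta R_k$ give $\phi_X(0)-v(X)\le\log(\tau/\eta)$. This event contributes $O(\delta^2\log(1/\delta))$. With (26) and (27),

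$$\mathbb E\,v(X)\ge-1-O(\delta^{3/2}).\tag{28}$$

*Step 7: Removing $\eta$.* Let $h'$ be an independent copy of $h$. Then $\tilde h=\sqrt{1-\eta}\,h+\sqrt\eta\,h'$ has the law of $h$. For a vector $z\ne0$ put
$$a=(1-\eta)|z^Hh|^2,\qquad b=\eta z^HR_kz,\qquad y=b/(a+b).$$
Averaging first over the phase of $h'$ gives

$$\mathbb E_{h'}\log|z^H\tilde h|^2\ge\max\{\log a,\ \log b-\gamma_E\}\ge4\log(a+b)-3\log(a+2b).$$

The last inequality holds because $(1-y)(1+y)^3\ge1$ for $0\le y\le2/3$, and $e^{-\gamma_E}y(1+y)^3\ge1$ for $y\ge2/3$.

Apply this to each $z_j$ in (17), using the maximizer $\nu$ for $X$, which does not depend on $h'$. We obtain
$$\mathbb E_{h'}v(\tilde h\tilde h^H)\ge4v(X)-3v(X+\eta R_k)\ge4v(X)-3\phi_{X+\eta R_k}(0).$$
By (27) and (28), $\mathbb Ev(hh^H)\ge-1-O(\delta^{3/2})$. Equation (16) completes the proof. ∎
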